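\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\inP}{\stackrel{\mathcal P}{\longrightarrow}}
\newcommand{\inD}{\stackrel{\mathcal D}{\longrightarrow}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{{\bf 1}}
\newcommand{\bH}{{\bf H}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\noindent{\bf\Large Detecting Changes in Functional Linear Models\\[.5ex] with Any Number of Projections}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract}\\[1ex]
Horv\'ath and Reeder tested the stability of a functional linear model using $p$ principal components of the regressors and $q$ of the responses. Their limit theorem requires fixed $p$ and $q$ and distinct eigenvalues. For independent observations we obtain the null distribution of their detector in the whole range in which $pq$ and $N-pq$ tend to infinity, with no condition on eigenvalues or moments. We give a necessary and sufficient condition for the original approximation to remain valid. For Gaussian curves it is $pq=o(N)$. Under dependence the original test can fail even when $p$ and $q$ grow arbitrarily slowly, but our results hold for absolutely regular sequences if the detector is computed from separated blocks. For fixed $p$ and $q$ we allow tied eigenvalues, also at the cut-off, and every bandwidth $B_N\to\infty$ with $B_N=o(N)$.

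\section{Introduction}\label{s:intro}
Let $Z_n=(X_n,Y_n)$, $1\le n\le N$, be pairs of random elements of $L^2[0,1]$ which follow the model
\begin{equation}\label{model}
Y_n(t)=\int_0^1\Psi_n(s,t)X_n(s)\,ds+\epsilon_n(t).
\end{equation}
Functional regression and, with $X_n=Y_{n-1}$, functional autoregression (cf.\ Bosq (2000)) are the standard examples. The hypothesis of stability is
$$H_0:\ \Psi_1=\dots=\Psi_N=\Psi,$$
and the alternative is that the kernel changes at unknown times. This paper concerns the null distribution, so throughout $H_0$ holds and $\{Z_n\}$ is strictly stationary. The covariance operators of $X_n$ and $Y_n$, when they exist, are denoted by $C$ and $D$, and their eigenvalues by $\lambda_1\ge\lambda_2\ge\dots$ and $\tau_1\ge\tau_2\ge\dots$.

We recall the detector of Horv\'ath and Reeder (2012), cited below as HR with the numbering of the arXiv version. Let $\hat v_1,\dots,\hat v_p$ and $\hat w_1,\dots,\hat w_q$ be leading orthonormal eigenfunctions of the centered sample covariance operators $\hat C$ and $\hat D$. If they are not unique, they are selected by a fixed measurable rule which depends only on $\hat C$ and $\hat D$. Regress the scores $y_n=(\la Y_n,\hat w_i\ra)_{i\le q}$ on $x_n=(\la X_n,\hat v_j\ra)_{j\le p}$ by least squares, let $e_n$ be the residuals, and put $\hat\gamma_n=e_n\otimes x_n\in\mathbb R^{pq}$. The normal equations say that
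\begin{equation}\label{normal}
\sum_n\hat\gamma_n=0 .
\end{equation}
The detector is $V_N(t)=\tilde{\bf V}_N(t)^T\breve\Sigma_N^{-1}\tilde{\bf V}_N(t)$, where
$$
\tilde{\bf V}_N(t)=N^{-1/2}\sum_{n\le Nt}\hat\gamma_n,\qquad
\breve\Sigma_N=\frac1N\sum_{n,m=1}^NK\Big(\frac{n-m}{B_N}\Big)\hat\gamma_n\hat\gamma_m^T .
$$
Inverses of singular matrices are Moore--Penrose inverses. Theorems 2.1 and 3.2 of HR give
\begin{equation}\label{HR}
V_N(t)\inD\sum_{k=1}^{pq}\cB_k^2(t)\quad\mbox{in }\mathcal D[0,1],
\end{equation}
where the $\cB_k$ are independent Brownian bridges. Besides weak dependence and four moments, they assume that $p$ and $q$ are fixed, $\lambda_1>\dots>\lambda_{p+1}$, $\tau_1>\dots>\tau_{q+1}$ and $B_N=o(N^{1/2})$.

The closest result with a growing number $d$ of estimated components is due to Fremdt et al (2014), who tested for a change in the mean of independent curves. They need distinct eigenvalues, lower bounds on the eigenvalues and on their spacings, and $d\log N=o(N^{1/40})$. Reimherr (2015) and Torgovitski (2015) showed that repeated eigenvalues can be admitted in procedures based on a fixed number of components. Tests for the mean which avoid principal component truncation have limits that depend on the unknown spectrum (cf.\ Aue et al (2018), Kirch et al (2026) and Zhao and Feng (2026)). For model \eqref{model}, Kutta et al (2022) test for relevant changes, and Kumar et al (2024) estimate change-points when the response is scalar. Gupta and Seo (2023, 2025) study break tests with a growing number of observed regressors.

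We ask how far \eqref{HR} extends when $p$ and $q$ are arbitrary and the eigenfunctions cannot be estimated consistently. The main observation is that they need not be. For independent data the eigenfunctions, the regression and the normalization are symmetric functions of the sample, so $V_N$ is a partial sum of a randomly permuted projection matrix. Permutations of observations and of blocks are known as resampling devices in change-point analysis (cf.\ Antoch and Hu\v{s}kov\'a (2001) and Kirch (2007)). Central limit theorems for quadratic forms, and the role of the diagonal of a projection matrix in them, are familiar from de Jong (1987), Anatolyev (2012) and Chao et al (2012). We combine these ideas into a functional limit theorem which holds for every projection matrix of large rank and co-rank.

\section{Main Results}\label{s:main}
We start with fixed $p$ and $q$ and the weak dependence condition of H\"ormann and Kokoszka (2010).

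\begin{Assumption}\label{a:shift}
$Z_n=a(\eta_n,\eta_{n-1},\dots)$ with iid $\eta_k$, $EZ_0=0$, $E\|Z_0\|^4<\infty$ and
$$\sum_{k\ge1}\big(E\|Z_0-Z_0^{(k)}\|^4\big)^{1/4}<\infty,$$
where $Z_n^{(k)}$ is obtained from $Z_n$ by replacing $\eta_{n-k},\eta_{n-k-1},\dots$ with independent copies.
\end{Assumption}

This follows from the conditions which HR impose on $X_n$ and $\epsilon_n$ whenever $\Psi$ defines a bounded operator. We do not need $X_n$ and $\epsilon_n$ to be uncorrelated.

\begin{Assumption}\label{a:K}
$K$ is symmetric and Lipschitz, has bounded support, and $K(0)=1$. Its Fourier transform $\hat K$ is Lipschitz and integrable. Also, $B_N\to\infty$ and $B_N/N\to0$.
\end{Assumption}

Call $v_1,\dots,v_p,w_1,\dots,w_q$ {\em admissible} if they are orthonormal eigenfunctions of $C$ and $D$ for $\lambda_1,\dots,\lambda_p$ and $\tau_1,\dots,\tau_q$. For such a choice, let $\Sigma$ be the long-run covariance matrix of the variables
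$$
\gamma_n(i,j)=\la X_n,v_j\ra\Big(\la Y_n,w_i\ra-\sum_{k\le p}\psi_{i,k}\la X_n,v_k\ra\Big),\qquad \psi_{i,k}=E\la Y_0,w_i\ra\la X_0,v_k\ra/\lambda_k .
$$
The next condition is implicit in HR.

\begin{Assumption}\label{a:Sigma}
$\lambda_p>0$, $\tau_q>0$, and $\Sigma$ is nonsingular for every admissible choice.
\end{Assumption}

\begin{Assumption}\label{a:tie}
If $\lambda_p=\lambda_{p+1}$ and $v_j$, $j\in J$, is an orthonormal basis of the corresponding eigenspace, then the Gaussian limit of the matrices
$$N^{-1/2}\sum_{n\le N}\big(\la X_n,v_j\ra\la X_n,v_k\ra-\lambda_p1\{j=k\}\big)_{j,k\in J}$$
has distinct eigenvalues almost surely. The same holds for $Y_n$ if $\tau_q=\tau_{q+1}$.
\end{Assumption}

Assumption \ref{a:tie} is void if there is no tie at the cut-off. If there is one, it holds whenever the limit has a density on the symmetric matrices. The span of $\hat v_1,\dots,\hat v_p$ is then in general random even in the limit.

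\begin{Theorem}\label{t:fixed}
If $p$ and $q$ are fixed and Assumptions \ref{a:shift}--\ref{a:tie} hold, then \eqref{HR} holds. If the $Z_n$ are independent and $\breve\Sigma_N=N^{-1}\sum_n\hat\gamma_n\hat\gamma_n^T$, then Assumptions \ref{a:shift} and \ref{a:Sigma} suffice.
\end{Theorem}

Now let $p=p_N$ and $q=q_N$ be arbitrary. The law of $\{Z_n\}$ may depend on $N$ as well. Choose a block length $b=b_N\ge1$ and a spacing $\ell=\ell_N\ge0$, and put
$$M=\lfloor N/(b+\ell)\rfloor,\qquad I_m=\{(m-1)(b+\ell)+n:\ 1\le n\le b\},\quad 1\le m\le M.$$
Compute $\hat C$, $\hat D$, the regression and the $\hat\gamma_n$ {\em from the observations in $I_1\cup\dots\cup I_M$ only}. With $g_m=\sum_{n\in I_m}\hat\gamma_n$ define
$$
H_{ij}=g_i^T\Big(\sum_{m=1}^Mg_mg_m^T\Big)^{-1}g_j,\qquad U_N(t)=\sum_{i,j\le Mt}H_{ij}.
$$
For independent observations we take $b=1$ and $\ell=0$. Then $M=N$, and $U_N$ is exactly $V_N$ with $\breve\Sigma_N=N^{-1}\sum_n\hat\gamma_n\hat\gamma_n^T$.

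The matrix $\bH=(H_{ij})$ is an orthogonal projection, and $\bH\one=0$ by \eqref{normal}, where $\one=(1,\dots,1)^T$. Let $d$ be its rank. Thus $d=pq$ whenever $\sum g_mg_m^T$ is invertible. When $d\ge1$, the leverages $h_m=H_{mm}$ determine
$$
\kappa=\frac1d\sum_{m=1}^Mh_m^2\in[d/M,1],\qquad \theta=\frac{\kappa-d/M}{1-d/M}\in[0,1].
$$
We put $\kappa=\theta=1$ if $d=0$. All of these quantities are computed from the sample.

Let $\beta(k)$ be the total variation distance between the joint law of $(Z_n)_{n\le0}$ and $(Z_n)_{n\ge k}$ and the product of their laws.

\begin{Assumption}\label{a:beta}
$M\to\infty$ and $M\beta(\ell+1)\to0$.
\end{Assumption}

For $m$-dependent sequences we may take $\ell=m$. If $\beta(k)$ decays geometrically, a multiple of $\log N$ will do. If $\ell=o(b)$, only a vanishing fraction of the sample is left out.

The approximating processes depend on $(d,\theta)$. We write $\xi_N\approx\xi(d,\theta)$ if
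$$E[f(\xi_N)\mid d,\theta]-\phi_f(d,\theta)\inP0,\qquad\mbox{where }\phi_f(x,y)=Ef(\xi(x,y)),$$
for every bounded measurable $f$ on $\mathcal D[0,1]$ which is Lipschitz in the supremum norm. If $\xi$ is a continuous process which does not depend on $(d,\theta)$, this implies weak convergence to $\xi$. Let $\cG$ be the continuous centered Gaussian process with covariance $(\min(s,t)-st)^2$, and let $\cB$ be an independent Brownian bridge.

\begin{Theorem}\label{t:all}
If Assumption \ref{a:beta} holds and $\min(d,M-d)\inP\infty$, then
\begin{equation}\label{all}
\frac{U_N(t)-d\,t(1-t)}{\{d(1-d/M)\}^{1/2}}\ \approx\ \{2(1-\theta)\}^{1/2}\cG(t)+\theta^{1/2}(1-2t)\cB(t).
\end{equation}
In particular,
\begin{equation}\label{cvm}
\frac{\int_0^1U_N(t)\,dt-d/6}{\{d(4-3\kappa-d/M)/180\}^{1/2}}\inD N(0,1).
\end{equation}
\end{Theorem}

Nothing is assumed about moments, eigenvalues or the long-run covariance. The range of $d$ cannot be enlarged. Indeed, $0\le U_N(t)\le Mt(1-t)+1$, so if $d$ or $M-d$ stays bounded, the left side of \eqref{all} is bounded from below or from above. The right side at $t=1/4$ is normal with variance bounded away from zero.

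The next theorem covers bounded and unbounded $d$ together. It determines exactly when the approximation of HR remains correct.

\begin{Theorem}\label{t:iff}
If Assumption \ref{a:beta} holds and $P(d=0)\to0$, then
\begin{equation}\label{iff}
d^{-1/2}\{U_N(t)-d\,t(1-t)\}\ \approx\ d^{-1/2}\sum_{k=1}^d\{\cB_k^2(t)-t(1-t)\}
\end{equation}
if and only if $\kappa\inP0$. In particular, $d/M\inP0$ is necessary.
\end{Theorem}

The proofs use only that $\bH$ is a projection which annihilates constants and is permuted together with the blocks. Hence Theorems \ref{t:all} and \ref{t:iff} also apply to the projection onto the centered scores of the $X_n$. This gives the mean change detector of Fremdt et al (2014), with all $d$ components used, without their conditions on the spectrum and on the growth of $d$.

\section{The leverages}\label{s:lev}
The test based on \eqref{cvm} needs no information about $\kappa$ beyond its observed value. Here we give conditions on the model under which $\kappa\inP0$, so that no correction is needed. In the Gaussian case the answer does not depend on the spectrum or on $\Psi$.

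\begin{Theorem}\label{t:gauss}
Let Assumption \ref{a:beta} hold with $b=1$, and let $p+q<M$. Suppose that $X_0$ and $\epsilon_0$ are independent, centered and Gaussian, with covariance operators of infinite rank. Then \eqref{iff} holds if and only if $pq=o(M)$. In that case $d/(pq)\inP1$ and $\kappa=O_P(pq/M)$.
\end{Theorem}

For other distributions and general blocks we use the effective dimension
$$s=\sum_j\frac{\lambda_j}{\lambda_j+\lambda_p}+\sum_i\frac{\tau_i}{\tau_i+\tau_q}.$$

\begin{Assumption}\label{a:lev}
$EZ_0=0$, $E\|Z_0\|^2<\infty$, $\lambda_p>0$ and $\tau_q>0$. There are $r>8$ and $c_0$, not depending on $N$, such that

(i) $\sum_kk\beta(k)^{1-8/r}\le c_0$, and for some orthonormal eigenbases of $C$ and $D$ we have $E|\la X_0,v_j\ra|^r\le c_0\lambda_j^{r/2}$ and $E|\la Y_0,w_i\ra|^r\le c_0\tau_i^{r/2}$ for all $i,j$;

(ii) for all operators $A$ and $\Phi$ of finite rank,
$$c_0\var\Big(\sum_{n=1}^b\la X_n,A(Y_n-\Phi X_n)\ra\Big)\ge b\,\|C^{1/2}AD^{1/2}\|_{HS}^2 .$$
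\end{Assumption}

By conditioning on the regressors, (ii) holds if the errors are iid and independent of $\{X_n\}$, and their covariance operator is at least $D/c_0$.

\begin{Theorem}\label{t:lev}
If Assumptions \ref{a:beta} and \ref{a:lev} hold and $s^4=o(Mpq)$, then $d/(pq)\inP1$ and $\kappa=O_P(s^4/(Mpq))$. Hence \eqref{iff} holds.
\end{Theorem}

No spacing of the eigenvalues is required. If they decay at a polynomial or an exponential rate, up to constant factors, then $s=O(p+q)$. For $p\asymp q$ the condition is then $pq=o(M)$, which is optimal by Theorem \ref{t:iff}. We do not claim that Theorem \ref{t:lev} is sharp for unbalanced $p$ and $q$.

\section{A counterexample}\label{s:ex}
One would like to have a version of Theorem \ref{t:iff} for $V_N$ itself under the dependence conditions of HR, at least when $p$ and $q$ grow slowly. No rate of growth is sufficient for this.

\begin{Theorem}\label{t:ex}
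Let Assumption \ref{a:K} hold with $\hat K\ge0$, as for the Bartlett and Parzen kernels, and let $r_N\to\infty$. There is a centered, stationary, 1-dependent Gaussian sequence $\{X_n\}$, not depending on $N$, with $\lambda_1>\lambda_2>\dots>0$ and the following property. If $\Psi=0$ and $\{\epsilon_n\}$ is an independent copy of $\{X_n\}$, then for some $p_N,q_N\le r_N$ and along a subsequence of sample sizes,
$$\frac1{p_Nq_N}\int_0^1V_N(t)\,dt\inP\infty .$$
\end{Theorem}

The critical values given by \eqref{HR} are $O(pq)$, so the test rejects the true hypothesis with probability tending to one along the subsequence. The example satisfies the assumptions of HR for every fixed $p$ and $q$. On the other hand, Theorem \ref{t:gauss} with $b=\ell=1$ shows that \eqref{iff} holds for it whenever $pq=o(N)$. The failure of $V_N$ is caused by empirical scores which are smooth functions of time. A similar effect for integrated series was found by Onatski and Wang (2021).

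Two questions remain open. We do not know if Assumption \ref{a:tie} can be dropped for dependent data. Nor do we determine how fast $p$ and $q$ may grow in $V_N$ for dependent data with a regular spectrum.

\section{Random Processes and Random Permutations}\label{s:tools}
From now on $c$ denotes positive constants which may change from line to line. Norms of matrices and operators are Hilbert--Schmidt norms unless marked $\|\cdot\|_{op}$.

\begin{Theorem}\label{t:hilbert}
Let $W_n$ be a centered Bernoulli shift in a separable Hilbert space, with $E\|W_0\|^2<\infty$ and $\sum_k(E\|W_0-W_0^{(k)}\|^2)^{1/2}<\infty$. Let $\Omega$ be its long-run covariance operator. Then $S_N(t)=N^{-1/2}\sum_{n\le Nt}W_n$ converges weakly to a Brownian motion $\mathbb W$ with covariance $\Omega$. Under Assumption \ref{a:K},
$$\hat\Omega_N=\frac1N\sum_{n,m=1}^NK\Big(\frac{n-m}{B_N}\Big)(W_n-\bar W)\otimes(W_m-\bar W)\inP\Omega,$$
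where $\bar W$ is the sample mean.
\end{Theorem}
\begin{proof}
In finite dimension the first statement is Theorem A.1 of Aue et al (2009). The second, with $\bar W$ replaced by $0$, is then Theorem 3.1 of HR in the generality noted after it (see also Liu and Wu (2010)).

For the general case let $\mathcal F_j=\sigma(\eta_k,k\le j)$, $\mathcal P_j=E(\cdot|\mathcal F_j)-E(\cdot|\mathcal F_{j-1})$ and $|W|_*=\sum_{k\ge0}(E\|\mathcal P_0W_k\|^2)^{1/2}$. This is finite because $W_k^{(k)}$ is independent of $\mathcal F_0$. Writing $W_n=\sum_k\mathcal P_{n-k}W_n$ and using Doob's inequality for each $k$, we get for complex constants $a_n$
\begin{equation}\label{doob}
E\max_{j\le N}\Big\|\sum_{n\le j}a_nW_n\Big\|^2\le4N\max_n|a_n|^2\,|W|_*^2 .
\end{equation}
Since $K(x)=\int\hat K(u)e^{iux}du$, it follows that for two such sequences
$$E\Big\|\frac1N\sum_{n,m}K\Big(\frac{n-m}{B_N}\Big)W_n\otimes W'_m\Big\|\le4|W|_*|W'|_*\int|\hat K(u)|\,du .$$
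If $\Pi_k$ are projections of finite rank increasing to the identity, then $|W-\Pi_kW|_*\to0$ by dominated convergence. Also $\Pi_k\Omega\Pi_k\to\Omega$, as $\Omega$ is the covariance operator of $\sum_j\mathcal P_0W_j$. So both statements extend from $\Pi_kW$ to $W$. Finally, $\sum_m|K((n-m)/B_N)|\le cB_N$, so by \eqref{doob} centering by $\bar W$ changes the estimator by $O_P(B_N/N)$.
\end{proof}

The following perturbation argument is classical (cf.\ Anderson (1963)).

\begin{Lemma}\label{l:pert}
Let $A$ and $A+\varepsilon_NE_N$ be compact non-negative operators, where $0<\varepsilon_N\to0$ and $\|E_N\|_{op}=O(1)$. Let $\lambda$ be an isolated eigenvalue of $A$ of finite multiplicity, occupying the positions $j\in J$ in decreasing order, and let $\Pi$ be its eigenprojection. Let $(\mu_{j,N},u_{j,N})$ be the ordered eigenvalues and orthonormal eigenvectors of $A+\varepsilon_NE_N$. Then $\mu_{j,N}=\lambda+O(\varepsilon_N)$ for $j\in J$, and every subsequence has a further subsequence along which $u_{j,N}$, $j\in J$, converge to an orthonormal basis of the range of $\Pi$. If $E_N\to E$, the limits are eigenvectors of $\Pi E\Pi$ on this range, in decreasing order of the eigenvalues.
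\end{Lemma}
\begin{proof}
The first claim is Weyl's inequality. It gives $(A-\lambda)u_{j,N}\to0$, hence $(I-\Pi)u_{j,N}\to0$, and the second claim follows. For the third, let $N\to\infty$ in $\Pi E_Nu_{j,N}=\varepsilon_N^{-1}(\mu_{j,N}-\lambda)\Pi u_{j,N}$.
\end{proof}

The next result is the basis of Theorems \ref{t:all} and \ref{t:iff}.

\begin{Theorem}\label{t:perm}
Let $\bH$ run through a sequence of non-random $M\times M$ orthogonal projections with $\bH\one=0$, rank $d\ge1$ and $M\to\infty$. Let $\pi$ be a uniform random permutation, $U^\pi(t)=\sum_{i,j\le Mt}H_{\pi(i)\pi(j)}$ and $\nu^2=d(1-d/M)$.

(i) If $\nu\to\infty$ and $\theta\to\theta_0$, then $\{U^\pi(t)-d\,t(1-t)\}/\nu$ converges weakly to the right side of \eqref{all} with $\theta=\theta_0$.

(ii) If $d$ is fixed and $\kappa\to0$, then $U^\pi$ converges weakly to $\sum_{k\le d}\cB_k^2$.

(iii) In all cases $d^{-1/2}\{U^\pi(1/2)-d/4\}=R+o_P(1)$, where $ER^2=(1-\kappa)/8$.
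\end{Theorem}
\begin{proof}
Following H\'ajek (1961), we generate $\pi$ by ordering iid uniform variables, $\omega_{\pi(1)}<\dots<\omega_{\pi(M)}$. Let $t_M=\lfloor Mt\rfloor/M$ and $\sigma=\sigma(t)=\omega_{\pi(\lfloor Mt\rfloor)}$, with $\sigma=0$ for $t<1/M$. Then $\sup_t|\sigma(t)-t|=O_P(M^{-1/2})$. Put
$$a_i(t)=1\{\omega_i\le t\}-t,\qquad \bar h_i=h_i-d/M,\qquad A=\bH-\mbox{diag}(h_1,\dots,h_M),$$
$$\Lambda(t)=\sum_i\bar h_ia_i(t),\qquad Q(t)=a(t)^TAa(t).$$
We have $a_i(t)^2=(1-2t)1\{\omega_i\le t\}+t^2$, $\sum\bar h_i=0$ and $\bH\one=0$. Hence
\begin{equation}\label{identity}
\begin{aligned}
U^\pi(t)&=a(\sigma)^T\bH a(\sigma)=Q(\sigma)+(1-2\sigma)\Lambda(\sigma)+d\{t_M(1-t_M)+(\sigma-t_M)^2\}\\
&=Q(\sigma)+(1-2\sigma)\Lambda(\sigma)+d\,t(1-t)+O_P(d/M),
\end{aligned}
\end{equation}
uniformly in $t$. Since $\bH$ is a projection,
\begin{equation}\label{norms}
\|A\|_{op}\le1,\quad |\bar h_i|\le1,\quad \rho_i:=\sum_jA_{ij}^2=h_i(1-h_i)\le1,\quad
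\sum\bar h_i^2=\theta\nu^2,\quad\sum\rho_i=(1-\theta)\nu^2 .
\end{equation}

Fix $T<1$. On $[0,T]$ the processes $m_i(t)=a_i(t)/(1-t)$ are independent bounded martingales. The only jump of $m_i$ occurs at $\omega_i$ and has size $1/(1-\omega_i)$, and $d\la m_i\ra_t=(1-t)^{-3}J_i(t)\,dt$ with $J_i(t)=1\{\omega_i>t\}$. Let $y=Am$. As $A$ has zero diagonal, $y_i$ is independent of $\omega_i$, and
$$\tilde\Lambda(t)=\frac{\Lambda(t)}{1-t}=\sum_i\bar h_im_i(t),\qquad\tilde Q(t)=\frac{Q(t)}{(1-t)^2}=2\sum_i\int_0^ty_i(u-)\,dm_i(u)$$
are martingales. The densities of $\la\tilde\Lambda\ra$, $\la\tilde\Lambda,\tilde Q\ra$ and $\la\tilde Q\ra$ are $(1-t)^{-3}$ times
\begin{equation}\label{three}
\sum_i\bar h_i^2J_i,\qquad2\sum_i\bar h_iy_iJ_i,\qquad4\sum_iy_i^2J_i .
\end{equation}
These sums have expectations $(1-t)\theta\nu^2$, $0$ and $4t(1-\theta)\nu^2$.

We claim that their variances are $O(\nu^2)$, uniformly in $t\le T$. For the first sum this is clear from \eqref{norms}. For the others we use the Efron--Stein inequality. Resampling $\omega_k$ adds a bounded multiple of the $k$th column of $A$ to $y$, and does not change $y_k$. With $\circ$ denoting the coordinatewise product, the second and third sums therefore change by at most
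$$c\{|y_k|+|(A(\bar h\circ J))_k|\}\qquad\mbox{and}\qquad c\{y_k^2+|(A(y\circ J))_k|+\rho_k\}.$$
Now $Ey_k^2\le c\rho_k$ and $Ey_k^4\le c\rho_k^2\le c\rho_k$. Squaring, summing over $k$ and using \eqref{norms} proves the claim. Also, the expected sum of the fourth powers of the jumps of $\tilde\Lambda$ and $\tilde Q$ on $[0,T]$ is at most
$$c\sum_i\Big(\bar h_i^4+\int_0^TEy_i^4(t)\,dt\Big)=O(\nu^2).$$

(i) After division by $\nu$, the predictable covariations converge in probability and the Lindeberg condition holds. By the martingale functional central limit theorem (cf.\ Andersen et al (1993), Theorem II.5.1),
$$\nu^{-1}(\tilde\Lambda(t),\tilde Q(t))\inD\Big(\theta_0^{1/2}W_1\Big(\frac t{1-t}\Big),\ \{2(1-\theta_0)\}^{1/2}W_2\Big(\frac{t^2}{(1-t)^2}\Big)\Big)$$
on $[0,T]$, with independent Wiener processes $W_1,W_2$. Comparing covariances, we see that $\nu^{-1}(\Lambda,Q)$ converges on $[0,T]$ to $(\theta_0^{1/2}\cB,\{2(1-\theta_0)\}^{1/2}\cG)$. Doob's inequality gives $E\sup_{t\le\delta}(\Lambda^2+Q^2)\le c\delta\nu^2$ for $\delta\le1/2$. The same bound holds on $[1-\delta,1]$ by the symmetry $\omega_i\mapsto1-\omega_i$. So the convergence holds on $[0,1]$. The limit is continuous, so we may substitute $\sigma(t)$ for $t$, and \eqref{identity} gives (i).

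(ii) Write $H_{ij}=z_i^Tz_j$ with $z_i\in\mathbb R^d$ and $\sum z_iz_i^T=I_d$. Then $\|z_i\|^2=h_i$ and $U^\pi(t)=\|\sum z_ia_i(\sigma)\|^2$. The martingale $\sum z_im_i$ has covariation density $(1-t)^{-3}\sum z_iz_i^TJ_i$. Its expectation is $(1-t)^{-2}I_d$ and its entries have variances $O(\sum h_i^2)=o(1)$. The fourth powers of the jumps also sum to $O(\sum h_i^2)$. As in (i), $\sum z_ia_i(\sigma)$ converges to $(\cB_1,\dots,\cB_d)$.

(iii) By Doob's inequality, \eqref{three} and $\nu^2\le d$, we have $E\sup_{t\le3/4}(\tilde\Lambda^2+\tilde Q^2)\le cd$ and
$$E\sup_{|t-1/2|\le\delta}\{\tilde Q(t)-\tilde Q(1/2)\}^2\le c\delta d,\qquad\delta\le1/4.$$
Since $\sigma(1/2)\inP1/2$, \eqref{identity} gives the claim with $R=d^{-1/2}Q(1/2)$. Indeed, $EQ^2(1/2)=\sum\rho_i/8=d(1-\kappa)/8$.
\end{proof}

\section{Proofs of Theorems \ref{t:fixed}--\ref{t:iff}}\label{s:proofs}
We first replace the blocks with independent ones and apply Theorem \ref{t:perm}. Theorem \ref{t:fixed} rests on a different symmetry: in the limit the eigenfunctions depend only on the endpoint of a Brownian motion, while the cumulative sums depend only on the associated bridge.

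\begin{Lemma}\label{l:red}
It is enough to prove Theorems \ref{t:all}, \ref{t:iff}, \ref{t:gauss} and \ref{t:lev} when the blocks $(Z_n)_{n\in I_m}$ are iid. In that case $(d,\theta,U_N)$ has the law of $(d,\theta,U^\pi)$, where $\pi$ is independent of $\bH$.
\end{Lemma}
\begin{proof}
By induction on $M$, the joint law of the blocks is within $M\beta(\ell+1)$ of the product of their laws in total variation. Such a change does not affect statements in probability. It does not affect $\approx$ either, because
$$E\big|E[f(\xi_N)\mid d,\theta]-\phi_f(d,\theta)\big|=\sup_{|u|\le1}E\big[u(d,\theta)\{f(\xi_N)-\phi_f(d,\theta)\}\big].$$
Permuting iid blocks does not change their joint law. It leaves $\hat C$, $\hat D$, the selected eigenfunctions and the fitted regression unchanged. So it permutes the rows and columns of $\bH$ and preserves $(d,\theta)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:all}}]
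Fix $f$, and let $\Delta(\bH)$ be the difference between the expectations of $f$ at the two sides of \eqref{all}, for non-random $\bH$ and with $U^\pi$ in place of $U_N$. Note that $\nu^2\ge\min(d,M-d)/2$ and that $\theta$ lies in a compact interval. Passing to subsequences in Theorem \ref{t:perm}(i), we get
$$\sup\{|\Delta(\bH)|:\ \min(d,M-d)\ge k\}\to0\qquad\mbox{as }k\to\infty.$$
Now \eqref{all} follows from Lemma \ref{l:red} by conditioning on $\bH$. The same argument gives \eqref{cvm}, since $\var\int_0^1\cG(t)\,dt=1/90$, $\var\int_0^1(1-2t)\cB(t)\,dt=1/180$ and $\nu^2(4-3\theta)=d(4-3\kappa-d/M)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:iff}}]
For sufficiency it is enough, as above, to consider non-random projections with $\kappa\to0$, and we may assume that $d$ is constant or tends to infinity. The first case is Theorem \ref{t:perm}(ii). In the second, $d/M\le\kappa\to0$ and $\theta\le\kappa\to0$, so the left side of \eqref{iff}, with $U^\pi$ in place of $U_N$, converges to $2^{1/2}\cG$ by Theorem \ref{t:perm}(i). The right side has the same limit by the central limit theorem. It is tight because its increments have fourth moments at most $c|t-s|^2$.

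For necessity take $f(x)=\min(x^2(1/2),a)$. At $t=1/2$ the right side of \eqref{iff} has second moment $1/8$ and a fourth moment bounded in $d$. Hence $\phi_f\ge1/8-c/a$. Theorem \ref{t:perm}(iii) holds for every sequence of projections, and therefore uniformly in $\bH$. So the expectation of $f$ at the left side is at most $(1-E\kappa)/8+o(1)$. Thus $\limsup E\kappa\le8c/a$ for every $a>0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:fixed}}]
By the Cauchy--Schwarz inequality, Theorem \ref{t:hilbert} applies to the Hilbert--Schmidt operators $W_n=Z_n\otimes Z_n-EZ_0\otimes Z_0$, as well as to $Z_n$. Write the fitted value of $\la Y_n,\hat w_i\ra$ as $\la X_n,\hat\phi_i\ra$, with $\hat\phi_i$ in the span of the $\hat v_j$. Then
$$\hat\gamma_n(i,j)=\big\la Z_n\otimes Z_n,\ (\hat v_j,0)\otimes(-\hat\phi_i,\hat w_i)\big\ra .$$
Thus $\hat\gamma_n=L_N(Z_n\otimes Z_n)$ for a random linear map $L_N$ which does not depend on $n$. By \eqref{normal}, $\hat\gamma_n=L_N(W_n-\bar W)$, and so
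\begin{equation}\label{lin}
\tilde{\bf V}_N(t)=L_N\Big(S_N(t)-\frac{\lfloor Nt\rfloor}NS_N(1)\Big),\qquad\breve\Sigma_N=L_N\hat\Omega_NL_N^* .
\end{equation}
The detector is a function of $(S_N,\hat\Omega_N,N^{1/2}\bar Z\otimes\bar Z)$, which converges weakly to $(\mathbb W,\Omega,0)$. By Skorokhod's representation we may assume that the convergence is almost sure. Then $N^{1/2}(\hat C-C)$ and $N^{1/2}(\hat D-D)$ converge to the diagonal blocks of $\mathbb W(1)$.

Fix an outcome. By Lemma \ref{l:pert}, every subsequence has a further subsequence along which the $\hat v_j$ and $\hat w_i$ converge to an admissible choice. By the same lemma and Assumption \ref{a:tie}, the spans $\mathcal V$ and $\mathcal W$ of the limits are almost surely determined by $\mathbb W(1)$. Along such a subsequence $\hat\phi_i\to\sum_k\psi_{i,k}v_k$, so $L_N\to L$, where $L\Omega L^*=\Sigma$ is nonsingular. By \eqref{lin}, uniformly in $t$,
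$$V_N(t)\to(L\mathbb B(t))^T(L\Omega L^*)^{-1}L\mathbb B(t),\qquad\mathbb B(t)=\mathbb W(t)-t\mathbb W(1).$$
This expression does not depend on the bases chosen in $\mathcal V$ and $\mathcal W$, so the whole sequence converges. The bridge $\mathbb B$ is independent of $\mathbb W(1)$, and hence of $(\mathcal V,\mathcal W)$. Given these spaces, $\Sigma^{-1/2}L\mathbb B$ is a standard Brownian bridge in $\mathbb R^{pq}$. This proves the first statement.

For the second, the strong law gives almost surely $\bar Z\to0$, $\bar W\to0$, $\max_{n\le N}\|W_n\|^2=o(N)$, and convergence of the sample covariance operator of the $W_n$ to $\Omega$. By Lemma \ref{l:pert}, the $L_N$ are relatively compact and all their limit points come from admissible choices. By Assumption \ref{a:Sigma}, $\breve\Sigma_N$ is eventually invertible with a bounded inverse. Therefore $d=pq$ eventually and $\kappa\le\max_nh_n=O(N^{-1}\max_n\|W_n-\bar W\|^2)\to0$. Theorem \ref{t:iff} completes the proof.
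\end{proof}

\section{Proofs of Theorems \ref{t:gauss}, \ref{t:lev} and \ref{t:ex}}\label{s:last}
In the proofs of Theorems \ref{t:gauss} and \ref{t:lev} the blocks are iid, by Lemma \ref{l:red}. The matrix $\bH$ is the projection onto the column space of the matrix with rows $g_m^T$. It is unchanged if we rescale the $g_m$ or make invertible linear changes of the $x_n$ and of the $e_n$.

\begin{Lemma}\label{l:lev}
Let $S=M^{-1}\sum g_mg_m^T$, and let $S_0\ge aI$ with $a>0$. Then
$$pq-d\le\frac4{a^2}\|S-S_0\|^2,\qquad\sum_mh_m^2\le\frac8{a^2}\Big(\|S-S_0\|^2+\frac1{M^2}\sum_m\|g_m\|^4\Big).$$
\end{Lemma}
\begin{proof}
A unit eigenvector $u$ of $S$ with eigenvalue below $a/2$ satisfies $u^T(S_0-S)u>a/2$. So the number $k$ of such eigenvalues is at most $4a^{-2}\|S-S_0\|^2$. Splitting the spectrum of $S$ at $a/2$ gives $\bH=\bH'+\bH''$, where $\bH''$ is a projection of rank at most $k$ and $H'_{mm}\le2\|g_m\|^2/(aM)$. Hence $\sum h_m^2\le2\sum(H'_{mm})^2+2k$.
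\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:gauss}}]
First we check that the $p+q$ columns of scores are almost surely linearly independent. After centering, they span leading eigenspaces of the centered Gram matrices of the $X$'s and of the $Y$'s, which act on $\one^\perp$. Condition on the $X$'s and on all but the first $M-1$ principal component scores of each error. The Gram matrix of the $Y$'s is then a fixed matrix plus $AA^T$, where the square matrix $A$ has a density. So it is nonsingular, and its leading eigenspace of dimension $q$ has an absolutely continuous law. The Gram matrix of the $X$'s is nonsingular for the same reason. As $p+q\le M-1$, the two eigenspaces meet only in $0$.

Applying the Gram--Schmidt process to these columns, regressors first, gives an $M\times(p+q)$ matrix $F=(F_1,F_2)$ with orthonormal columns. Here $F_1$ spans the regressors and $F_2$ spans the residuals. So we may take $g_m=Mf_{2,m}\otimes f_{1,m}$, where $f_{1,m}$ and $f_{2,m}$ are the rows of $F_1$ and $F_2$. Let $O$ be a rotation of $\mathbb R^M$ which fixes $\one$. Applying $O$ to the sample preserves its law, $\hat C$ and $\hat D$, and turns $F$ into $OF$. Hence we may fix $F$ and replace it with $OF$, where $O$ is Haar distributed on this copy of $SO(n)$, $n=M-1$.

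Each row of $M^{1/2}OF$ is distributed as $\alpha+\zeta$, where $\alpha=M^{-1/2}F^T\one$, $\zeta=n^{1/2}F^T\omega$, and $\omega$ is uniform on the unit sphere of $\one^\perp$. We have $\|\alpha\|\le1$ and $E\zeta\zeta^T=I-\alpha\alpha^T=:R$. All coordinates have bounded eighth moments, so $E\|g_m\|^4\le c(pq)^2$.

Let $S_0=ES=Eg_1g_1^T$. For $u\in\mathbb R^{pq}$ we can write $u^Tg_1=(\alpha+\zeta)^TA(\alpha+\zeta)$, where $A$ is symmetric with zero diagonal blocks and $\|A\|^2=\|u\|^2/2$. The spectrum of $A$ is symmetric about zero, so $\tr A=0$ and $(\alpha^TA\alpha)^2\le\|A\|^2/2$. The fourth moments of the uniform distribution on the sphere give
$$\var(u^Tg_1)=4\alpha^TARA\alpha+\frac{2n}{n+2}\tr(ARAR)-\frac2{n+2}(\alpha^TA\alpha)^2 .$$
Moreover,
$$4\alpha^TARA\alpha+2\tr(ARAR)=2\|A\|^2-2(\alpha^TA\alpha)^2\ge\|A\|^2 .$$
So the variance is at least $\|A\|^2(n-1)/(n+2)$, and $S_0\ge I/4$ for $M\ge5$.

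An entry of $S$ has the form $M\sum_m\prod_{k=1}^4(OF)_{m,j_k}$. Its gradient in $O$ has norm at most $M\sum_{k=1}^4\|t_k\|$, where each coordinate of $t_k\in\mathbb R^M$ is a product of three entries of $OF$. Thus $E\|t_k\|^2\le cM^{-2}$. The Poincar\'e inequality on $SO(n)$ states that $\var f(O)\le cn^{-1}E\|\nabla f(O)\|^2$ (cf.\ Meckes (2019), Chapter 5). So each entry of $S$ has variance at most $c/M$, and Lemma \ref{l:lev} yields
\begin{equation}\label{haar}
E(pq-d)+E\sum_mh_m^2\le c(pq)^2/M .
\end{equation}
With Theorem \ref{t:iff} this proves all the claims when $pq=o(M)$.

Conversely, suppose that $pq\ge\delta M$ along a subsequence, where we may take $\delta$ small. Choose $p'\le p$ and $q'\le q$ with $\delta M/2\le p'q'\le\delta M$. The bound \eqref{haar} holds for every fixed $F$, so it applies to $p'$ columns of $F_1$ and $q'$ columns of $F_2$. It shows that $d\ge p'q'/2\ge\delta M/4$ with probability at least $1/2$. Since $\kappa\ge d/M$, Theorem \ref{t:iff} shows that \eqref{iff} fails. (Here $d\ge1$ almost surely, because the coordinatewise product of two columns of $OF$ is almost surely non-zero.)
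\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:lev}}]
Let $\xi_n=((C+\lambda_p)^{-1/2}X_n,(D+\tau_q)^{-1/2}Y_n)$, so that $E\|\xi_n\|^2=s$, and let
$$T_m=b^{-1/2}\sum_{n\in I_m}(\xi_n\otimes\xi_n-E\xi_0\otimes\xi_0).$$
If $f_n=f(Z_n)$ is real and centered, the mixing rate in Assumption \ref{a:lev}(i) implies $E(\sum_{n\le b}f_n)^4\le cb^2(E|f_0|^{r/2})^{8/r}$ (cf.\ Yokoyama (1980) and Doukhan (1994), Section 1.4). We apply this to the coordinates of $T_m$ in the eigenbases. By Minkowski's inequality,
$$(E\|T_m\|^4)^{1/2}\le\sum_{j,k}(ET_{m,jk}^4)^{1/2}\le c\sum_{j,k}E\xi_{0,j}^2\,E\xi_{0,k}^2=cs^2 .$$
The $T_m$ are iid. Denoting their mean by $\bar T$, their covariance operator by $\Gamma$ and their sample covariance operator by $\hat\Gamma$, we obtain
\begin{equation}\label{T}
\|\bar T\|^2=O_P(s^2/M),\qquad\|\hat\Gamma-\Gamma\|^2=O_P(s^4/M),\qquad\sum_m\|T_m-\bar T\|^4=O_P(Ms^4).
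\end{equation}
Also $\|\bar\xi\|^2=O_P(s/M)$. Since $s\ge(p+q)/2$, we have $pq\le s^2$, and our condition implies $s^2=o(M)$.

Put $Q(v)=\la Cv,v\ra$ and $Q^+(v)=Q(v)+\lambda_p\|v\|^2$. Let $\hat Q(v)=\la\hat Cv,v\ra$, and let $\tilde Q(v)$ be the average of the $\la X_n,v\ra^2$. With probability tending to one, both $\hat Q$ and $\tilde Q$ differ from $Q$ by at most $Q^+/10$, for all $v$. On this event the $p$th eigenvalue of $\hat C$ is at least $0.8\lambda_p$. So for $v$ in the span $\hat{\mathcal V}$ of the $\hat v_j$,
$$0.8\lambda_p\|v\|^2\le\hat Q(v)\le1.1Q(v)+0.1\lambda_p\|v\|^2 .$$
It follows that $Q$, $\tilde Q$ and $Q^+$ are comparable on $\hat{\mathcal V}$, with absolute constants. The same holds for the corresponding forms of $Y$ on the span $\hat{\mathcal W}$ of the $\hat w_i$.

Choose bases $v_j'$ of $\hat{\mathcal V}$ and $w_i'$ of $\hat{\mathcal W}$ which are orthonormal for $\la C\cdot,\cdot\ra$ and $\la D\cdot,\cdot\ra$, and compute the scores in these bases. For $w\in\hat{\mathcal W}$ let $\la X_n,\phi(w)\ra$, with $\phi(w)\in\hat{\mathcal V}$, be the fitted value of $\la Y_n,w\ra$. Fitting is an orthogonal projection, so $\tilde Q(\phi(w))$ is at most the average of the $\la Y_n,w\ra^2$. By comparability, $Q^+(\phi(w))\le c\la Dw,w\ra$. Consequently $x_n$ and $e_n$ are images of $\xi_n$ under linear maps of bounded operator norm, and $\hat\gamma_n=L(\xi_n\otimes\xi_n)$ with $\|L\|_{op}\le c$.

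By \eqref{normal} we may take $g_m=L(T_m-\bar T)$. Then $S=L\hat\Gamma L^*$, and we put $S_0=L\Gamma L^*$. For a fixed value of $L$, the number $b\,u^TS_0u$ is the variance in Assumption \ref{a:lev}(ii), with $A=\sum u_{ij}\la\cdot,w_i'\ra v_j'$ and $\Phi^*=\phi$ on $\hat{\mathcal W}$. Since $\|C^{1/2}AD^{1/2}\|=\|u\|$, we get $S_0\ge I/c_0$. Lemma \ref{l:lev} and \eqref{T} now show that $pq-d$ and $\sum h_m^2$ are $O_P(s^4/M)$.
\end{proof}

For the counterexample let $T$ be the $N\times N$ matrix with $1$ on the diagonal, $1/2$ next to it and $0$ elsewhere. For a subspace $\cS\subset\mathbb R^N$ let $\mathcal C_r(\cS)$ be any space spanned by $r$ leading eigenvectors of the compression of $T$ to $(\cS+\mathbb R\one)^\perp$. Put $\mathcal A_r(\cS)=\cS+T\mathcal C_r(\cS)$.

\begin{Lemma}\label{l:smooth}
For every $k$ there are $r$ and $\delta>0$ with the following property. For all large $N$ and all subspaces $\cS,\cS'$ of dimension $k$, there are $x\in\mathcal A_1(\cS)$ and $y\in\mathcal A_r(\cS')$ such that the component $e$ of $y$ orthogonal to $\mathcal A_1(\cS)$ satisfies
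\begin{equation}\label{bad}
\int_0^1\Big(\sum_{n\le Nt}x_ne_n\Big)^2dt>\delta,\qquad\sum_nx_n^2e_n^2<\frac1{\delta N}.
\end{equation}
\end{Lemma}
\begin{proof}
Constants in this proof depend only on $k$. Let $\Delta=2I-T$. Then $\la\Delta u,u\ra=\frac12\sum_{n=0}^N(u_{n+1}-u_n)^2$, where $u_0=u_{N+1}=0$. The eigenvalues of $\Delta$ are $\delta_j=1-\cos(\pi j/(N+1))\asymp j^2/N^2$.

Let $u$ be a unit vector in $\mathcal C_1(\cS)$. By interlacing, $\la\Delta u,u\ra\le\delta_{k+2}=O(N^{-2})$. So the linear interpolations of $N^{1/2}u$ on $[0,1]$ lie in a compact subset of $C[0,1]$, and their limit points $f$ satisfy $\int f^2=1$. Put $x=Tu/2=u-\Delta u/2$. Then $\|x-u\|=O(1/N)$ and $\max|x_n|=O(N^{-1/2})$.

By counting dimensions, there is a polynomial $\varphi$ of degree at most $2k+2$, with $\max_{[0,1]}|\varphi|=1$, such that the vector $z_n=u_n\varphi(n/N)$ is orthogonal to $\one$, $\cS'$ and $\mathcal A_1(\cS)$. These polynomials form a compact set, and $\int_0^tf^2\varphi$ cannot vanish for all $t$. Hence, for large $N$,
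\begin{equation}\label{uz}
\int_0^1\Big(\sum_{n\le Nt}u_nz_n\Big)^2dt\ge c>0 .
\end{equation}
Also $\|z\|\le1$ and $\la\Delta z,z\ra=O(N^{-2})$. Let $z'$ be the projection of $z$ onto $\mathcal C_r(\cS')$. Since $z\perp\cS'+\mathbb R\one$, interlacing gives $\|z-z'\|^2\le\la\Delta z,z\ra/\delta_{r+1}=O(r^{-2})$. So $y=Tz'/2$ satisfies $\|y-z\|=O(1/r+1/N)$. As $z\perp\mathcal A_1(\cS)$, we have $\|e-z\|\le\|y-z\|$. The partial sums of $x_ne_n$ and $u_nz_n$ therefore differ by $O(1/r+1/N)$. For large $r$, \eqref{uz} gives the first inequality in \eqref{bad}. The second follows from the bound on $\max|x_n|$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:ex}}]
Let $X_n=\sum_j(\lambda_j/2)^{1/2}(\eta_{n,j}+\eta_{n-1,j})v_j$, where the $\eta_{n,j}$ are iid standard normal and $\{v_j\}$ is the trigonometric basis. We choose the $\lambda_j$ in stages, starting with $\lambda_1=1$. Suppose that $\lambda_1>\dots>\lambda_k$ have been chosen. Take $r$ and $\delta$ from Lemma \ref{l:smooth}, and put $p=k+1$ and $q=k+r$. Fix $N$ larger than at the earlier stages and so large that the lemma applies, $q\le r_N$, $q<N$, $B_N\ge1$ and $\delta^2N/B_N\ge kpq$.

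For an integer $J$ to be chosen, let the next $J$ eigenvalues be distinct points of $(J^{-2},J^{-2}+J^{-3})$, and require all later ones to have sum at most $J^{-3}$. For large $J$ this is compatible with the earlier stages. With $\varepsilon=1/J$, the Gram matrix of $X_1,\dots,X_N$ is
$$G=G_0+\varepsilon(T+E).$$
Here $G_0$ comes from the first $k$ coordinates, and $E\inP0$ as $J\to\infty$, uniformly in the later choices. Almost surely the range $\cS$ of $G_0$ has dimension $k$ and does not contain $\one$. Let $P$ be the projection onto $\one^\perp$. The columns of scores are multiples of the vectors $Gu_j$, where $u_j\in\one^\perp$ are the leading eigenvectors of $PGP$.

Fix $G_0$, and let $\varepsilon\to0$ and $E\to0$. By Lemma \ref{l:pert}, along subsequences $u_1,\dots,u_k$ converge to a basis of $P\cS$. So $Gu_1,\dots,Gu_k$ converge to a basis of $\cS$. The next eigenvectors converge to leading eigenvectors of the compression of $T$ to $(\cS+\mathbb R\one)^\perp$, and their eigenvalues are $O(\varepsilon)$. For them
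$$Gu_j/\varepsilon=G_0u_j/\varepsilon+Tu_j+o(1).$$
The first term on the right belongs to $\cS$. It is bounded, because $PGu_j/\varepsilon$ is bounded and $P$ is injective on $\cS$. Since $T$ is positive definite, the limiting vectors are linearly independent. Thus every limit point of the span of the regressors has the form $\mathcal A_1(\cS)$. In the same way, every limit point of the span of the responses has the form $\mathcal A_r(\cS')$.

The existence of $x$ and $y$ satisfying \eqref{bad} is an open condition on the two spans. So we can choose $J$ such that, with probability at least $1-1/N$, the actual spans contain such $x$ and $y$. Then $x_ne_n=a^T\hat\gamma_n$ for some $a\in\mathbb R^{pq}$ and all $n$. Since $\hat K\ge0$, the matrix $(K((n-m)/B_N))$ is positive definite, and its operator norm is at most $cB_N$ with $c$ depending only on $K$. Hence $\tilde{\bf V}_N(t)$ lies in the range of $\breve\Sigma_N$, and the Cauchy--Schwarz inequality gives
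$$V_N(t)\ge\frac{(a^T\tilde{\bf V}_N(t))^2}{a^T\breve\Sigma_Na}\ge\frac{(\sum_{n\le Nt}x_ne_n)^2}{cB_N\sum_nx_n^2e_n^2}.$$
By \eqref{bad}, $\int_0^1V_N(t)\,dt\ge\delta^2N/(cB_N)\ge kpq/c$. As $k\to\infty$ with the stages, the theorem follows.
\end{proof}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Anatolyev, S. (2012). Inference in regression models with many regressors. {\em J. Econometrics} 170, 368--382.

Andersen, P.K., Borgan, {\O}., Gill, R.D. and Keiding, N. (1993). {\em Statistical Models Based on Counting Processes}. Springer.

Anderson, T.W. (1963). Asymptotic theory for principal component analysis. {\em Ann. Math. Statist.} 34, 122--148.

Antoch, J. and Hu\v{s}kov\'a, M. (2001). Permutation tests in change point analysis. {\em Statist. Probab. Lett.} 53, 37--46.

Aue, A., H\"ormann, S., Horv\'ath, L. and Reimherr, M. (2009). Break detection in the covariance structure of multivariate time series models. {\em Ann. Statist.} 37, 4046--4087.

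Aue, A., Rice, G. and S\"onmez, O. (2018). Detecting and dating structural breaks in functional data without dimension reduction. {\em J. R. Stat. Soc. B} 80, 509--529.

Bosq, D. (2000). {\em Linear Processes in Function Spaces}. Springer.

Chao, J.C., Swanson, N.R., Hausman, J.A., Newey, W.K. and Woutersen, T. (2012). Asymptotic distribution of JIVE in a heteroskedastic IV regression with many instruments. {\em Econometric Theory} 28, 42--86.

de Jong, P. (1987). A central limit theorem for generalized quadratic forms. {\em Probab. Theory Related Fields} 75, 261--277.

Doukhan, P. (1994). {\em Mixing: Properties and Examples}. Springer.

Fremdt, S., Horv\'ath, L., Kokoszka, P. and Steinebach, J.G. (2014). Functional data analysis with increasing number of projections. {\em J. Multivariate Anal.} 124, 313--332.

Gupta, A. and Seo, M.H. (2023). Robust inference on infinite and growing dimensional time-series regression. {\em Econometrica} 91, 1333--1361.

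Gupta, A. and Seo, M.H. (2025). Optimal break tests for large linear time series models. arXiv:2510.12262.

H\'ajek, J. (1961). Some extensions of the Wald--Wolfowitz--Noether theorem. {\em Ann. Math. Statist.} 32, 506--523.

H\"ormann, S. and Kokoszka, P. (2010). Weakly dependent functional data. {\em Ann. Statist.} 38, 1845--1884.

Horv\'ath, L. and Reeder, R. (2012). Detecting changes in functional linear models. {\em J. Multivariate Anal.} 111, 310--334. arXiv:1105.0015.

Kirch, C. (2007). Block permutation principles for the change analysis of dependent data. {\em J. Statist. Plann. Inference} 137, 2453--2474.

Kirch, C., Rano\v{s}ov\'a, H. and Wendler, M. (2026). Fully functional weighted testing for abrupt and gradual location changes in functional time series. arXiv:2601.16058.

Kumar, S., Xu, H., Cho, H. and Wang, D. (2024). Estimation and inference for change points in functional regression time series. arXiv:2405.05459.

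Kutta, T., Dierickx, G. and Dette, H. (2022). Statistical inference for the slope parameter in functional linear regression. {\em Electron. J. Stat.} 16, 5980--6042.

Liu, W. and Wu, W.B. (2010). Asymptotics of spectral density estimates. {\em Econometric Theory} 26, 1218--1245.

Meckes, E.S. (2019). {\em The Random Matrix Theory of the Classical Compact Groups}. Cambridge University Press.

Onatski, A. and Wang, C. (2021). Spurious factor analysis. {\em Econometrica} 89, 591--614.

Reimherr, M. (2015). Functional regression with repeated eigenvalues. {\em Statist. Probab. Lett.} 107, 62--70.

Torgovitski, L. (2015). Detecting changes in Hilbert space data based on ``repeated'' and change-aligned principal components. arXiv:1509.07409.

Yokoyama, R. (1980). Moment bounds for stationary mixing sequences. {\em Z. Wahrsch. Verw. Gebiete} 52, 45--57.

Zhao, P. and Feng, L. (2026). Adaptive ridge-regularized Hotelling change-point tests for functional data. arXiv:2607.16976.
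\par}

\end{document}
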